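\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\NK}{\mathcal{N}_K}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Counting the integers that are sums of two units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$ of degree $d$ and unit rank $r$, write $\NK$ for the set of positive integers that are sums of two units of $K$. We prove that $|\NK|\le 4^{r+o(r)}$ as $d\to\infty$, uniformly over all $K$ without a real quadratic subfield. The previous bound, due to Tinkov\'a, Visser and Yatsyna, exceeds $10^{894d}$. We also construct such fields of every large degree $d$ with $|\NK|\gg d^4$, where the previous lower bound was quadratic in $d$.
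\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field of degree $d$, its ring of integers is $\co$, and $r$ is the rank of $\co^\times$. We study the set $\NK$ of positive integers $n$ for which the equation
\begin{equation}\label{eq:main}
\eps+\delta=n
\end{equation}
is soluble in units $\eps,\delta\in\co^\times$. Counting rational integers that are sums of units is a problem of Jarden--Narkiewicz \cite[Problem~C]{JN}; see Frei--Widmer--Ziegler \cite{FWZ} for quadratic fields, and Khawaja--Siksek \cite{KS} for the statistics of \eqref{eq:main} over cubic fields.

If $K$ has a real quadratic subfield, then the traces of the units of that subfield make $\NK$ infinite. For every other field, Tinkov\'a--Visser--Yatsyna \cite[Theorem~1.1]{TVY} bounded $|\NK|$ in terms of the degree alone. Following them, let $n_d$ be the largest value of $|\NK|$ among the fields of degree $d$ without a real quadratic subfield. They proved
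\begin{equation}\label{eq:old}
\binom d2\le n_d\le d\cdot 24^{324(2d+2)}+2
\end{equation}
and asked how $n_d$ really grows. Their upper bound comes from eliminating $n$ between two conjugates of \eqref{eq:main} and applying a theorem of Amoroso--Viada \cite{AV} on unit equations in three unknowns.

There are also effective results. Visser--Ziegler \cite{VZ} showed that $\NK$ is computable if $d$ is odd, or if $d\ge3$ and $K$ is primitive; see also Brindza--Gy\H{o}ry \cite{BG} and Ziegler \cite{Ziegler}. These results bound the size of $n$ when $\eps$ and $\delta$ are not conjugate. The bounds depend on the regulator of $K$, so they give no information about $n_d$, and we know of no improvement to either side of \eqref{eq:old}. We improve both.

\subsection{The upper bound}
Let $\NK^*$ be the set of positive integers $n$ for which \eqref{eq:main} has a solution with $[\Q(\eps):\Q]\ge3$. If $K$ has no real quadratic subfield, then its units of degree at most two are roots of unity, so $\NK\subseteq\NK^*\cup\{1,2\}$.

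\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that every number field $K$ of degree $d\ge3$ and unit rank $r$ satisfies
\[
|\NK^*|\le 4^{r}\exp\big(Cd^{2/3}(\log d)^{1/3}\big).
\]
If $K$ has no real quadratic subfield, then the same bound holds for $|\NK|$.
\end{theorem}

Since $d/2-1\le r\le d-1$, the bound is $4^{r+o(r)}$. Thus the base $24^{648}>10^{894}$ of the exponential in \eqref{eq:old} drops to $4$, and to $2$ for totally complex fields. For comparison, Evertse's theorem \cite{Ev84} bounds the number of solutions of \eqref{eq:main} for a single value of $n$ by $3\cdot7^{d+2r+2}$.

Our strategy is to keep $n$ as a variable. The absolute values of $\eps/n$ and $\delta/n$ at the infinite places assign to each solution a point in a product of $r+1$ trees. For fixed $n$, a gap principle of Mumford's type \cite{Mumford} keeps these points apart. When $n$ varies, the denominators can cancel this gap completely. We recover it by working with many conjugates of $\eps/n$ at once, since they all have the \emph{same} denominator. A determinant estimate in the manner of Bombieri--Pila \cite{BP} shows that these conjugates satisfy a multilinear relation on the solutions in any ball of suitable radius. Such relations bound a Vapnik--Chervonenkis dimension, and hence the number of solutions in the ball. The factor $4^r$ comes from averaging over the balls.

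\subsection{The lower bound}
The fields behind the lower bound in \eqref{eq:old} are generated by a root $\alpha$ of a polynomial $\prod_a(X-a)-1$, and the integers found in \cite{TVY} are differences of the units $\alpha-a$. We use fields of the same kind, but take products and quotients of these units.

\begin{theorem}\label{thm:lower}
We have $n_d\ge d^4/4608-O(d^3)$.
\end{theorem}

Together, the two theorems give
\[
d^4\ll n_d\le 4^{d+o(d)}.
\]
This falls short of determining the growth of $n_d$. In particular, we have not been able to decide whether it is subexponential.

\medskip
Section~\ref{sec:shape} bounds the number of solutions whose conjugates have prescribed relative sizes. Section~\ref{sec:heights} confines the heights of nearly all solutions to polynomially many dyadic intervals, and Section~\ref{sec:ball} counts the solutions in a ball. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:problems} lists some open questions. Implied constants are absolute unless a subscript indicates otherwise.

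\section{Solutions of a fixed shape}\label{sec:shape}

Assume that $d\ge3$, and let $s=r+1$ be the number of infinite places of $K$. Let $\Sigma$ be the set of embeddings $K\to\CC$, let $E\subset\CC$ be the field generated by their images, and put $G=\Gal(E/\Q)$. For real numbers $a_\sigma$ indexed by $\Sigma$, write $\av a_\sigma=\frac1d\sum_\sigma a_\sigma$. As $G$ is transitive on $\Sigma$, we have
\begin{equation}\label{eq:trans}
\frac1{|G|}\sum_{g\in G}a_{g\tau}=\av a_\sigma\qquad\text{for every }\tau\in\Sigma.
\end{equation}
The absolute logarithmic Weil height is denoted by $\hgt$.

By a \emph{solution} we mean a triple $P=(\eps,\delta,n)$ satisfying \eqref{eq:main}, with $\eps,\delta\in\co^\times$, $n\in\Z_{\ge1}$ and $[\Q(\eps):\Q]\ge3$. We put
\[
h(P)=\av\log\max(|\sigma\eps|,|\sigma\delta|,n),\qquad
\mu_\sigma(P)=\log\min(|\sigma\eps|,|\sigma\delta|),
\]
and call $h(P)$ the \emph{height} of $P$.

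\begin{lemma}\label{lem:basic}
Let $P$ be a solution of height $h$. Then $\log n$, $\hgt(\eps)$ and $\hgt(\delta)$ are at most $h$, and all the numbers $\log|\sigma\eps|$ and $\log|\sigma\delta|$ lie in $[-dh,dh]$. Moreover,
\[
\av\mu_\sigma(P)\le-h+\log2\qquad\text{and}\qquad\av|\mu_\sigma(P)|\le3h.
\]
\end{lemma}

\begin{proof}
The first claims hold because $n\ge1$ and $\av\log|\sigma\eps|=\av\log|\sigma\delta|=0$. These equalities also give $\av\mu_\sigma=-\av\log\max(|\sigma\eps|,|\sigma\delta|)$. This lies in $[-h,-h+\log2]$, since $n\le2\max(|\sigma\eps|,|\sigma\delta|)$. Writing $x^+=\max(x,0)$, we get $\av|\mu_\sigma|=2\av\mu_\sigma^+-\av\mu_\sigma\le3h$.
\end{proof}

The next lemma is the only place where quadratic units have to be excluded.

\begin{lemma}\label{lem:plane}
A $\Q$-subspace of $K\times K\times\Q$ of dimension at most two contains $O(d)$ solutions.
\end{lemma}

\begin{proof}
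Distinct solutions are never proportional over $\Q$, since the only positive rational unit is $1$. We may therefore assume that the subspace has a basis of two solutions $P_i=(\eps_i,\delta_i,n_i)$. Put $z=\eps_2/\eps_1$ and $w=\delta_2/\delta_1$. If $XP_1+YP_2$ is a solution with $X,Y\in\Q$, then $X+Yz$ and $X+Yw$ are units. Thus $(X:Y)$ is a zero of the form
\[
\mathrm N_{K/\Q}(X+Yz)^2-\mathrm N_{K/\Q}(X+Yw)^2.
\]
If this form is nonzero, then there are at most $2d$ solutions.

Otherwise $z$ and $w$ have the same minimal polynomial. We have $(z-w)\eps_1=n_2-wn_1$, and $z\ne w$ because $P_1$ and $P_2$ are not proportional. Hence $\eps_1\in\Q(z,w)$. If $z$ had degree at most two, then so would $\Q(z,w)=\Q(z)$, which is excluded. So $z$ has degree at least three. Write $(\Q+\Q z)\cap\co=\Z+\Z\theta$. The unit $X+Yz$ determines the solution, and gives an integer solution of the Thue equation $\mathrm N_{\Q(\theta)/\Q}(x+y\theta)=\pm1$. By Bombieri--Schmidt \cite{BS}, an irreducible integral binary form of degree $e\ge3$ takes the values $\pm1$ at $O(e)$ integer points.
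\end{proof}

We now sort the solutions into approximation classes, as in Mahler's method. A \emph{shape} is a choice, for each $\sigma\in\Sigma$, of a symbol $\phi_\sigma\in\{\eps,\delta\}$ and a real number $c_\sigma$, the same for complex conjugate embeddings, such that
\[
\av c_\sigma\le-\tfrac34\qquad\text{and}\qquad\av|c_\sigma|\le4.
\]
A solution $P$ \emph{has} this shape if $h(P)\ge14$ and $\log|\sigma\phi_\sigma|\le c_\sigma h(P)$ for all $\sigma$.

We need the following special case of the interval form of the Subspace Theorem. The absolute values $\|\cdot\|_w$ of $E$ are normalised to restrict to $|\cdot|_p^{[E_w:\Q_p]/[E:\Q]}$ on $\Q$, where $w\mid p\le\infty$.

\begin{theorem}[Evertse--Ferretti {\cite[Theorem~2.3]{EF}}]\label{thm:EF}
There are absolute constants $m_0,\omega_0$ with the following property. For each place $w$ of $E$, let $L_{0w}=X_0$ and choose $L_{iw}\in\{X_i,X_0-X_i\}$ for $i=1,2$. Let $\gamma_{0w},\gamma_{1w},\gamma_{2w}$ be real numbers with sum zero, all zero if $w$ is finite, such that $\sum_w\max_i\gamma_{iw}\le1$. Then there are a proper subspace $T\subset E^3$ and real numbers $Q_1,\dots,Q_{m_0}>1$ such that, if $\mathbf x\in E^3\setminus T$ and $Q\ge3^{54}$ satisfy
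\begin{equation}\label{eq:twisted}
\prod_w\max_i\big(\|L_{iw}(\mathbf x)\|_w\,Q^{-\gamma_{iw}}\big)\le Q^{-1/54},
\end{equation}
then $Q$ lies in one of the intervals $[Q_j,Q_j^{\omega_0})$.
\end{theorem}

\begin{prop}\label{prop:shape}
The number of solutions of any given shape is $O(d^3)$.
\end{prop}

\begin{proof}
Fix $\sigma,\tau\in\Sigma$, and attach to a solution $P$ of the given shape the vector $\mathbf x_{\sigma\tau}(P)=(n,\sigma\eps,\tau\eps)$. For $g\in G$, put $L_0=X_0$. Put $L_1=X_1$ if $\phi_{g\sigma}=\eps$ and $L_1=X_0-X_1$ otherwise, and define $L_2$ in the same way from $\phi_{g\tau}$. With $(e_0,e_1,e_2)=(1,c_{g\sigma},c_{g\tau})$, we have
\begin{equation}\label{eq:forms}
\log|gL_i(\mathbf x_{\sigma\tau}(P))|\le e_i\,h(P)\qquad(i=0,1,2).
\end{equation}
By \eqref{eq:trans}, the mean of $\sum_ie_i$ over $G$ is at most $-1/2$, and that of $\sum_i|e_i|$ is at most $9$.

At the infinite place $w$ defined by $g$, take these forms and put
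\[
\gamma_{iw}=\frac{[E_w:\R]}{9\,[E:\Q]}\Big(e_i-\frac{e_0+e_1+e_2}{3}\Big).
\]
At the finite places take the coordinate forms. The hypotheses of Theorem~\ref{thm:EF} hold. For $Q=\exp(9h(P))\ge3^{54}$, the left-hand side of \eqref{eq:twisted} is at most $\exp(-h(P)/6)=Q^{-1/54}$. So either $\mathbf x_{\sigma\tau}(P)$ lies in a fixed proper subspace $T_{\sigma\tau}$, or $h(P)$ lies in one of $O(1)$ intervals $[H,1.01H]$ with $H\ge14$.

Next, take any three solutions of the given shape with heights in an interval $[H,1.01H]$, where $H\ge14$, and let $\Delta$ be the determinant of their vectors $\mathbf x_{\sigma\tau}$. The forms $L_0,L_1,L_2$ have determinant $\pm1$, so \eqref{eq:forms} gives
\[
\frac1{|G|}\sum_{g\in G}\log|g\Delta|\le\log6-\frac H2+\frac{9H}{100}<0.
\]
As $\Delta$ is an algebraic integer, it is zero.

Now let $\sigma$ and $\tau$ vary. This gives $O(d^2)$ intervals in all. We form one class of solutions for each interval, and one more from the solutions with height in none of them. In each class, and for every pair $\sigma,\tau$, the vectors $\mathbf x_{\sigma\tau}(P)$ span a space of dimension at most two.

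Suppose that a class contains three solutions which are linearly independent over $\Q$. The three vectors $(n,(\sigma\eps)_{\sigma\in\Sigma})$ are then linearly independent over $\CC$. The first column of their matrix is nonzero, so it belongs to a nonzero $3\times3$ minor, a contradiction. Hence Lemma~\ref{lem:plane} applies to each class.
\end{proof}

\section{The heights of the solutions}\label{sec:heights}

Summing Proposition~\ref{prop:shape} over shapes is too wasteful for our purpose. We first locate the heights without fixing a shape, by applying Roth's method directly to units. We use Evertse's version of Roth's lemma in the following form. Here $\|\Phi\|$ is the sum of the absolute values of the coefficients of $\Phi$, and $\partial_{\mathbf l}=\prod_i\frac1{l_i!}(\partial/\partial X_i)^{l_i}$.

\begin{theorem}[Evertse {\cite[Theorem~3]{Ev95}}]\label{thm:roth}
Let $m\ge2$ and $0<\Theta\le1$. Let $R_1,\dots,R_m$ be positive integers with sum $R$ such that $R_i/R_{i+1}\ge2m^2/\Theta$ for $i<m$. Let $\Phi\in\Z[X_1,\dots,X_m]$ be nonzero and of degree at most $R_i$ in $X_i$. If $\xi_1,\dots,\xi_m$ are algebraic numbers with
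\[
R_i\hgt(\xi_i)>(3m^2/\Theta)^m\,(R+\log\|\Phi\|)\qquad(1\le i\le m),
\]
then $\partial_{\mathbf l}\Phi(\xi_1,\dots,\xi_m)\ne0$ for some $\mathbf l$ with $\sum_il_i/R_i\le m\Theta$.
\end{theorem}

A \emph{dyadic interval} is an interval $[2^j,2^{j+1})$ with $j\in\Z_{\ge0}$.

\begin{lemma}\label{lem:nearone}
Let $F\subset\CC$ be a number field of degree at most $D$. Let $\mathcal H$ be the set of real numbers $H\ge1$ for which some unit $\xi\ne1$ of $F$ satisfies
\[
\hgt(\xi)\le2H\qquad\text{and}\qquad|\xi-1|\le e^{-H/200}.
\]
Then $\mathcal H$ meets $O(D^6)$ dyadic intervals.
\end{lemma}

\begin{proof}
Put $m=10^8D^5$. We show that there are no $H_1,\dots,H_m\in\mathcal H$ with
\[
H_1\ge4000Dm(24m^2)^m\qquad\text{and}\qquad H_{i+1}\ge32m^2H_i\quad(i<m).
\]
It follows that $\mathcal H$ meets $O(m\log m)$ dyadic intervals, which suffices.

Suppose that such $H_i$ exist, with corresponding units $\xi_i$. The norm of $\xi_i-1$ is a nonzero integer, so $1\le|\xi_i-1|\,2^De^{D\hgt(\xi_i)}$. This gives $\hgt(\xi_i)\ge H_i/(400D)$. Put $U=H_m$, $R_i=2\lfloor U/H_i\rfloor$ and $R=\sum_iR_i$. Then
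\[
U\le R_iH_i\le2U,\qquad R_i/R_{i+1}\ge16m^2,\qquad R\le2mU/H_1.
\]

Choose $\mathbf j$ uniformly at random from the $V=\prod_i(R_i+1)\le2^R$ integer vectors with $0\le j_i\le R_i$. For an embedding $\tau\colon F\to\CC$, consider
\[
S_\tau(\mathbf j)=\sum_{i=1}^m(j_i-R_i/2)\log|\tau\xi_i|.
\]
Its terms are independent, have mean zero, and are at most $2DU$ in absolute value. Call $\mathbf j$ \emph{good} if $S_\tau(\mathbf j)\le mU/(3200D)$ for all $\tau$. By Chebyshev's inequality, $\mathbf j$ fails to be good with probability at most $4\cdot3200^2D^5/m<1/2$. The same inequality shows that $\sum_ij_i/R_i\le m/4$ with probability at most $4/m<1/4$.

We look for a polynomial $\Phi=\sum_{\mathbf j\text{ good}}a_{\mathbf j}\mathbf X^{\mathbf j}$ such that $\partial_{\mathbf l}\Phi(1,\dots,1)=0$ whenever $\sum_il_i/R_i\le m/4$. This is a system of at most $V/4$ linear equations in at least $V/2$ unknowns, with integer coefficients between $0$ and $2^R$. By Siegel's lemma it has a nonzero integer solution with $|a_{\mathbf j}|\le2^RV$, and so $\|\Phi\|\le8^R$. Now $R_i\hgt(\xi_i)\ge U/(400D)$, while $R+\log\|\Phi\|\le8mU/H_1$. Hence Theorem~\ref{thm:roth} applies with $\Theta=1/8$. It gives $\mathbf l$ with $\sum_il_i/R_i\le m/8$ such that the algebraic integer
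\[
\alpha=\partial_{\mathbf l}\Phi(\xi_1,\dots,\xi_m)\prod_i\xi_i^{\,l_i-R_i/2}
=\sum_{\mathbf j\text{ good}}a_{\mathbf j}\prod_i\binom{j_i}{l_i}\xi_i^{\,j_i-R_i/2}
\]
is nonzero.

The second expression shows that $|\tau\alpha|\le16^Re^{mU/(3200D)}$ for every $\tau$. To bound $|\alpha|$ itself, expand $\partial_{\mathbf l}\Phi$ in monomials $\prod_i(X_i-1)^{k_i}$. Only terms with $\sum_ik_i/R_i\ge m/8$ occur, and for these $\sum_ik_iH_i\ge mU/8$. The absolute values of the coefficients sum to at most $32^R$. Since $1/2\le|\xi_i|\le2$, we get $|\alpha|\le64^Re^{-mU/1600}$. Therefore
\[
0\le\log|\mathrm N_{F/\Q}(\alpha)|\le DR\log64-\frac{mU}{3200}\le mU\Big(\frac{10D}{H_1}-\frac1{3200}\Big)<0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:heights}
There are $O(d^{14})$ dyadic intervals which contain the heights of all but $\exp(O(\log^2d))$ of the solutions $P$ with $h(P)\ge300$.
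\end{prop}

\begin{proof}
For a solution of height $h\ge300$, put
\[
A=\{\sigma:|\sigma\eps|\le ne^{-h/100}\},\qquad B=\{\sigma:|\sigma\delta|\le ne^{-h/100}\}.
\]
These sets are disjoint. We distinguish three cases.

\begin{itemize}
\item \textbf{Case 1.} Some $\sigma$ has $\max(|\sigma\eps|,|\sigma\delta|)\ge ne^{h/100}$. Then one of the units $\xi=-\sigma(\eps/\delta)^{\pm1}$ satisfies $0<|\xi-1|\le e^{-h/100}$.

\item \textbf{Case 2.} One of the sets, say $B$, contains $\sigma,\tau$ with $\sigma\eps\ne\tau\eps$. Then $\xi=\sigma\eps/\tau\eps$ satisfies
\[
0<|\xi-1|=\frac{|\sigma\delta-\tau\delta|}{|n-\tau\delta|}\le4e^{-h/100}\le e^{-h/200}.
\]

\item \textbf{Case 3.} Neither of the above holds.
\end{itemize}

In the first two cases $\hgt(\xi)\le2h$, and $\xi$ lies in one of at most $d^2$ fields $\sigma(K)\tau(K)$, each of degree at most $d^2$. By Lemma~\ref{lem:nearone}, $h$ lies in one of $O(d^{14})$ dyadic intervals.

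It remains to count the solutions in Case 3. Since Case 1 fails, we have $\log n\ge0.99h$, and $\log|\sigma\eps|\le1.01h$ for all $\sigma$. Every unit has a conjugate of modulus at most $1$, so $A$ and $B$ are nonempty. Since Case 2 fails, each of them is the set of all extensions to $K$ of a single embedding of $\Q(\eps)$. Thus $|A|=|B|=d/f$, where $f=[\Q(\eps):\Q]$.

Outside $A$ we have $\log|\sigma\eps|\ge0.98h$. As $\sigma\eps$ is constant on $A$ and $\eps$ has norm $\pm1$, it follows that $\log|\sigma\eps|\le-0.98(f-1)h$ on $A$. The same holds for $\delta$ on $B$. Put $\phi_\sigma=\delta$ on $B$ and $\phi_\sigma=\eps$ elsewhere. Put $c_\sigma=-0.98(f-1)$ on $A\cup B$ and $c_\sigma=1.01$ elsewhere. Then
\[
\av c_\sigma=\frac{1.01(f-2)-1.96(f-1)}{f}<-0.95,\qquad\av|c_\sigma|<3.
\]
So the solution has a shape which depends only on $A$ and $B$.

A subfield of $K$ corresponds to a subgroup of $G$ containing a fixed subgroup of index $d$. Such a subgroup is generated by the fixed one and at most $\log_2d$ of its cosets. Hence $K$ has at most $d^{\log_2d}$ subfields, and there are at most $d^{2+\log_2d}$ pairs $(A,B)$. Proposition~\ref{prop:shape} completes the proof.
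\end{proof}

\section{Solutions in a ball}\label{sec:ball}

Let $\TT$ be the tree made of three half-lines $\TT_\eps,\TT_\delta,\TT_n$ joined at their origins. We write $\rho$ for the path metric and $|t|$ for the distance from $t$ to the origin. Given a solution $P$ and $\sigma\in\Sigma$, arrange $|\sigma\eps|,|\sigma\delta|,n$ in order as $u_1\le u_2\le u_3$, and note that $u_3\le2u_2$. Let $t_\sigma(P)$ be the point at distance $\log(u_2/u_1)$ from the origin, on the half-line named after the smallest of the three numbers.

We regard $\TT^s$ as the set of families $y=(y_\sigma)_{\sigma\in\Sigma}$ in $\TT$ which agree at complex conjugate embeddings, and put
\[
\rho(y,y')=\av\rho(y_\sigma,y'_\sigma),\qquad\|y\|=\av|y_\sigma|.
\]
Each solution gives a point $t(P)\in\TT^s$. Since $u_2/u_1\le u_3^3/(u_1u_2u_3)$, we have
\begin{equation}\label{eq:norm}
\|t(P)\|\le3h(P)-\log n\le3h(P).
\end{equation}

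For $\phi\in\{\eps,\delta\}$, define $z_\phi\colon\TT\to\R$ to be $-|t|$ on $\TT_\phi$, to be $|t|$ on $\TT_n$, and to be zero on the remaining half-line. Put $b=\min(z_\eps,z_\delta)$. Replacing $u_3$ by $u_2$ turns $\log(|\sigma\phi|/n)$ into $z_\phi(t_\sigma(P))$, so
\begin{equation}\label{eq:trop}
\big|\log(|\sigma\phi|/n)-z_\phi(t_\sigma(P))\big|\le\log2.
\end{equation}
With Lemma~\ref{lem:basic}, this gives
\begin{equation}\label{eq:b}
\av b(t_\sigma(P))\le-h(P)-\log n+2\log2.
\end{equation}
We also need the identity
\begin{equation}\label{eq:tree}
z_\phi(y)+2\big(z_\phi(t)-z_\phi(y)\big)^+=\rho(t,y)+b(t)\qquad(t\in\TT,\ y\in\TT_\phi\cup\TT_n).
\end{equation}
For $t\in\TT_\phi\cup\TT_n$ it holds because $z_\phi$ maps this line isometrically onto $\R$ and agrees with $b$ there. For $t$ on the third half-line, both sides equal $|y|$.

For the rest of the section, fix $0<\eta<1$, an even integer $k$, and a real number $H$ with
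\begin{equation}\label{eq:param}
k\ge64\eta^{-2},\qquad H\ge\max\big(s,\ 11/\eta,\ 80\log(2k)\big).
\end{equation}
For $y\in\TT^s$, let $\mathcal B(y)$ be the set of solutions $P$ with
\[
H\le h(P)\le2H\qquad\text{and}\qquad\rho(t(P),y)\le(1-\eta)h(P).
\]
This set is finite by Northcott's theorem. The next lemma is the key step.

\begin{lemma}\label{lem:relation}
Let $y\in\TT^s$ and $\sigma_1,\dots,\sigma_k\in\Sigma$, not necessarily distinct, and put $x_i(P)=\sigma_i(\eps)/n$. Then the $2^k$ functions $\prod_{i\in I}x_i$, for $I\subseteq\{1,\dots,k\}$, are linearly dependent on $\mathcal B(y)$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the family of sets $I$ with $|I|\le k/2$, and put $M=|\mathcal I|\ge2^{k-1}$. Each index $i$ lies in the same proportion $p\le1/2$ of these sets. For a uniformly random subset $I$ of $\{1,\dots,k\}$, we have
\[
\frac k2-pk=\frac{2^k}{M}\,\mathbb E\Big(\frac k2-|I|\Big)^+\le\mathbb E\Big|\frac k2-|I|\Big|\le\frac{\sqrt k}2.
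\]
Thus $0\le1-2p\le k^{-1/2}$.

Take any $M$ solutions $P=(\eps_P,\delta_P,n_P)$ in $\mathcal B(y)$. It suffices to show that
\[
\Delta=\det\Big(n_P^{k/2}\prod_{i\in I}x_i(P)\Big)_{P,\ I\in\mathcal I}
\]
vanishes. All the $x_i(P)$ have denominator $n_P$, so $\Delta$ is an algebraic integer in $E$.

Let $g\in G$, and write $\tau_i=g\sigma_i$. Then $g\Delta$ is the same determinant with $\tau_i$ in place of $\sigma_i$. Choose $\phi_i\in\{\eps,\delta\}$ such that $y_{\tau_i}\in\TT_{\phi_i}\cup\TT_n$. Since $\mathcal I$ is closed under taking subsets, the substitution $x_i\mapsto1-x_i$ acts on the columns by a triangular matrix with diagonal entries $\pm1$. Therefore
\[
g\Delta=\pm\det\Big(n_P^{k/2}\prod_{i\in I}\frac{\tau_i(\phi_{i,P})}{n_P}\Big),
\]
where $\phi_{i,P}$ is $\eps_P$ or $\delta_P$ according to the choice of $\phi_i$. Put $\zeta_i=z_{\phi_i}(y_{\tau_i})$. By \eqref{eq:trop}, the logarithm of the modulus of the $(P,I)$ entry is at most
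\[
\frac k2\log n_P+k\log2+\sum_{i=1}^k\big(z_{\phi_i}(t_{\tau_i}(P))-\zeta_i\big)^++\sum_{i\in I}\zeta_i.
\]
The last term depends only on the column, and its sum over all columns is $Mp\sum_i\zeta_i$. The other terms depend only on the row. We expand the determinant and use $M!\le2^{kM}$, the inequality $2p\zeta_i\le\zeta_i+k^{-1/2}|y_{\tau_i}|$, and \eqref{eq:tree}. This gives
\[
\log|g\Delta|\le\frac12\sum_P\sum_{i=1}^k\Big(\log n_P+4\log2+\rho(t_{\tau_i}(P),y_{\tau_i})+b(t_{\tau_i}(P))+\frac{|y_{\tau_i}|}{\sqrt k}\Big).
\]
Averaging over $g$ with the help of \eqref{eq:trans} and \eqref{eq:b}, the terms $\log n_P$ cancel, and we obtain
\[
\frac1{|G|}\sum_{g\in G}\log|g\Delta|\le\frac k2\sum_P\Big(\rho(t(P),y)-h(P)+6\log2+\frac{\|y\|}{\sqrt k}\Big).
\]
By \eqref{eq:norm} and the triangle inequality, $\|y\|\le4h(P)$. So by \eqref{eq:param} each bracket is at most $-\eta h(P)/2+6\log2<0$. Hence $\Delta=0$.
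\end{proof}

Recall that a family of subsets of a finite set $\Omega$ \emph{shatters} $W\subseteq\Omega$ if every subset of $W$ is the intersection of $W$ with a member of the family. The Sauer--Shelah lemma \cite{Sauer,Shelah} states that a family which shatters no set of size $k$ has at most $\sum_{j<k}\binom{|\Omega|}{j}$ members. The link between shattering and the independence of multilinear monomials is familiar from the proof of that lemma by Frankl--Pach \cite{FP}. We use an approximate form of this link.

\begin{prop}\label{prop:ball}
For every $y\in\TT^s$ we have $|\mathcal B(y)|\le d^{O(k)}$.
\end{prop}

\begin{proof}
Consider the $2s$ functions $f_{\sigma,\phi}(P)=\log(|\sigma\phi|/n)$, where $\phi\in\{\eps,\delta\}$ and $\sigma$ runs over representatives of the infinite places. On $\mathcal B(y)$ they take values in $[-4dH,4dH]$. Give each function its own grid, a translate of $(H/20)\Z$ chosen uniformly and independently at random. Call $P$ \emph{safe} if each $f_{\sigma,\phi}(P)$ is at distance at least $\log(2k)$ from its grid. By \eqref{eq:param}, a given $P$ is safe with probability
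\[
\Big(1-\frac{40\log(2k)}H\Big)^{2s}\ge\exp\Big(-\frac{160s\log(2k)}H\Big)\ge(2k)^{-160}.
\]
Fix grids for which at least this proportion of $\mathcal B(y)$ is safe. It is enough to count the safe solutions.

Let $\Omega$ be the set of triples $(\sigma,\phi,\theta)$, where $\theta\in[-4dH,4dH]$ lies on the grid of $f_{\sigma,\phi}$. Then $|\Omega|\le400d^2$. To each safe $P\in\mathcal B(y)$ attach the set
\[
\Omega_P=\{(\sigma,\phi,\theta)\in\Omega:f_{\sigma,\phi}(P)>\theta\}.
\]
Suppose that these sets shatter $k$ triples $(\sigma_i,\phi_i,\theta_i)$, and put $w_i=e^{-\theta_i}\sigma_i(\phi_i)/n$. For every $J\subseteq\{1,\dots,k\}$ there is then a safe solution $P_J$ with
\[
|w_i(P_J)|\ge2k\quad(i\in J),\qquad|w_i(P_J)|\le1/(2k)\quad(i\notin J).
\]
Consider the square matrix $\big(\prod_{i\in I}w_i(P_J)\big)_{J,I}$, and divide each row by its diagonal entry. The $(J,I)$ entry now has modulus at most $(2k)^{-|I\triangle J|}$. So in each row, the moduli of the off-diagonal entries sum to at most $(1+\frac1{2k})^k-1<1$, and the matrix is invertible. Thus the products $\prod_{i\in I}w_i$ are linearly independent on $\mathcal B(y)$. But each $w_i$ is a constant multiple of $x_i$ or $1-x_i$, so these products lie in the span of the $\prod_{i\in I}x_i$. This contradicts Lemma~\ref{lem:relation}.

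By the Sauer--Shelah lemma, there are at most $(400d^2)^k$ distinct sets $\Omega_P$. Among the solutions with a given $\Omega_P$, each $f_{\sigma,\phi}$ varies by at most $H/20$. Split these solutions further into $O(d)$ classes, in each of which $\log n$ varies by at most $H/20$ and $h(P)$ by at most $H/(20d)$.

Fix $P_0$ in one such class. Let $\phi_\sigma$ name the smaller of $|\sigma\eps|$ and $|\sigma\delta|$ for $P_0$, taking $\eps$ in case of a tie, and put $c_\sigma=\mu_\sigma(P_0)/h(P_0)+1/5$. This is a shape, by Lemma~\ref{lem:basic}. Since $|\mu_\sigma(P_0)|\le dh(P_0)$, every $P$ in the class satisfies
\[
\log|\sigma\phi_\sigma|\le\mu_\sigma(P_0)+\frac H{10}\le\mu_\sigma(P_0)-\frac H{20}+\frac H5\le c_\sigma h(P).
\]
So each class has $O(d^3)$ members by Proposition~\ref{prop:shape}. Altogether, $|\mathcal B(y)|\ll(2k)^{160}(400d^2)^kd^4$.
\end{proof}

\section{The upper bound}\label{sec:upper}

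We now choose the centre $y$ at random. The following lemma, proved by the usual exponential change of measure, is the source of the constant $4$.

\begin{lemma}\label{lem:measure}
Let $H>0$ and $0<\eta\le1/4$, with $\eta^2s\ge288$. There is a probability measure $\lambda$ on $\TT^s$ such that
\[
\lambda\{y:\rho(t,y)\le(1-\eta)h\}\gg s^{-1}4^{-s}e^{-18\eta s}
\]
for all $h\in[H,2H]$ and all $t\in\TT^s$ with $\|t\|\le3h$.
\end{lemma}

\begin{proof}
Index the $s$ factors of $\TT^s$ by the infinite places $v$. After rescaling the factor at $v$ by $[K_v:\R]/d$, we may assume that $\rho(t,y)=\sum_v\rho(t_v,y_v)$ and $\|y\|=\sum_v|y_v|$. For $\beta>0$, let $\lambda_\beta$ be the probability measure with density $(\beta/3)^se^{-\beta\|y\|}$ with respect to the product of the length measures. Given $t$, define the product measure $\nu$ by
\[
d\nu(y)=4^s\,e^{\beta(\|t\|-3\rho(t,y))}\,d\lambda_\beta(y).
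\]
Put $a=\beta|t_v|$. Under the factor of $\nu$ at $v$, the variable $u=\beta\rho(t_v,y_v)$ has density
\[
\frac43e^{-4u}+\begin{cases}\frac43e^{-2u}&\text{if }0<u<a,\\[2pt]\frac83e^{2a-4u}&\text{if }u>a.\end{cases}
\]
The three terms come from the points beyond $t_v$, the points between $t_v$ and the origin, and the other two half-lines. The total mass is $\frac13+\frac23(1-e^{-2a})+\frac23e^{-2a}=1$, so $\nu$ is a probability measure. The density lies between $\frac43e^{-4u}$ and $4e^{-2u}$. Hence, under $\nu$, the distance $\rho(t,y)$ has mean between $s/(12\beta)$ and $s/\beta$, and variance at most $s/\beta^2$.

By continuity we can choose $\beta$ so that the mean is $(1-2\eta)h$. Then $s/12\le\beta h\le2s$, and the variance is at most $144h^2/s\le\eta^2h^2/2$. By Chebyshev's inequality, the set
\[
Z=\{y:(1-3\eta)h\le\rho(t,y)\le(1-\eta)h\}
\]
has $\nu(Z)\ge1/2$. On $Z$ we have $\beta(\|t\|-3\rho(t,y))\le9\eta\beta h\le18\eta s$. Therefore $\lambda_\beta(Z)\ge\frac12\,4^{-s}e^{-18\eta s}$.

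It remains to remove the dependence of $\beta$ on $t$ and $h$. We always have $s/(24H)\le\beta\le2s/H$. Comparing densities shows that $\lambda_{\beta'}\ge e^{-1}\lambda_\beta$ whenever $\beta'\le\beta\le(1+1/s)\beta'$. So we may take $\lambda$ to be the average of $\lambda_{\beta'}$ over the $O(s)$ numbers $\beta'=(1+1/s)^j\,s/(24H)$, $j\ge0$, which do not exceed $2s/H$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:upper}}
We first dispose of bounded degrees. By Lemma~\ref{lem:basic}, every solution with $h(P)\ge14$ has a shape with $c_\sigma=\frac15\lceil5\mu_\sigma(P)/h(P)\rceil$, and there are at most $(20d+2)^s$ such shapes. The other solutions have $n\le e^{14}$. So Proposition~\ref{prop:shape} bounds $|\NK^*|$ in terms of $d$, and we may assume that $d$ is large.

Put $\eta=((\log d)/d)^{1/3}$, and let $k$ be the least even integer with $k\ge64\eta^{-2}$. As $d/2\le s\le d$, the conditions \eqref{eq:param} and the hypotheses of Lemma~\ref{lem:measure} hold for every $H\ge s$, and also $s\ge300$.

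Let $H\ge s$, and let $N(H)$ be the number of solutions with $H\le h(P)\le2H$. By \eqref{eq:norm}, Lemma~\ref{lem:measure} and Proposition~\ref{prop:ball},
\[
N(H)\,s^{-1}4^{-s}e^{-18\eta s}\ll\int|\mathcal B(y)|\,d\lambda(y)\le d^{O(k)}.
\]
Both $\eta s$ and $k\log d$ are $O(d^{2/3}(\log d)^{1/3})$, so
\begin{equation}\label{eq:window}
N(H)\le4^s\exp\big(O(d^{2/3}(\log d)^{1/3})\big).
\end{equation}
By Proposition~\ref{prop:heights}, a bound of the same form holds for the total number of solutions with $h(P)\ge s$. The remaining solutions have $n\le e^s<4^s$. Since $s=r+1$, this proves the bound for $|\NK^*|$. If $K$ has no real quadratic subfield, then $|\NK|\le|\NK^*|+2$, and the last claim follows on increasing $C$.
\qed

\bigskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item For large $d$, the proof bounds the number of triples $(\eps,\delta,n)$ with $[\Q(\eps):\Q]\ge3$ and height at least $r+1$, and not just the number of values of $n$.

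\item The proof does not bound the largest element of $\NK^*$, because neither Theorem~\ref{thm:EF} nor Lemma~\ref{lem:nearone} says where the intervals lie. The conjecture of Visser--Ziegler \cite{VZ} on an effective bound for all $K$ is left open.
\end{itemize}

\section{The lower bound}\label{sec:lower}

Our construction rests on the following identity. It is a multiplicative form of the trigonometric case of Weierstrass's three-term relation for the sigma function.

\begin{lemma}\label{lem:identity}
In $\Z[X,w,x,y,z]$ we have
\begin{multline*}
(X-w)(X-wxy)(X-wxz)(X-wyz)\\
-(X-wx)(X-wy)(X-wz)(X-wxyz)\\
=w(x-1)(y-1)(z-1)\,X\,(X^2-w^2xyz).
\end{multline*}
\end{lemma}

\begin{proof}
By homogeneity in $X$ and $w$, we may take $w=1$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $x,y,z$. Those of $1,xy,xz,yz$ are
\[
1+e_2,\qquad e_2+e_1e_3,\qquad e_3(e_1+e_3),\qquad e_3^2,
\]
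and those of $x,y,z,xyz$ are
\[
e_1+e_3,\qquad e_2+e_1e_3,\qquad e_3(1+e_2),\qquad e_3^2.
\]
So the left-hand side equals $(e_3-e_2+e_1-1)(X^3-e_3X)$, as claimed.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lower}}
Let $d\ge3$, put $m=\lfloor(d-1)/2\rfloor$, and let $q$ be an integer which is large in terms of $d$. Let $\mathcal A$ consist of $0,\pm q,\dots,\pm q^m$, together with $q^{m+1}$ if $d$ is even. Then $|\mathcal A|=d$. Put
\[
f(X)=\prod_{a\in\mathcal A}(X-a)-1.
\]
This polynomial is irreducible, by a classical argument of Schur. Indeed, suppose that $f=f_1f_2$ with $f_1,f_2\in\Z[X]$ monic of degree less than $d$. Then $f_1(a)f_2(a)=-1$ for all $a\in\mathcal A$, so the nonzero polynomial $f_1+f_2$ has $d$ roots, which is impossible. Let $K=\Q(\alpha)$ for a root $\alpha$ of $f$. Then $K$ has degree $d$, and $\alpha-a$ is a unit for every $a\in\mathcal A$.

We claim that $K$ has no quadratic subfield. Suppose that $F$ is one, so that $d=2m+2$. The elements of $\mathcal A$ are at least $q$ apart. Hence $f$ changes sign on each interval $[a-1,a+1]$, and has a root $\alpha_a$ there with $|\alpha_a-a|\le(q-1)^{1-d}$. The two embeddings of $F$ partition these roots, and so give a partition $\mathcal A=\mathcal A_1\cup\mathcal A_2$. The algebraic integer
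\[
\theta=\mathrm{Tr}_{K/F}(\alpha)-\sum_{a\in\mathcal A_1}a
\]
is $O_d(q^{1-d})$ under the first embedding and $\pm q^{m+1}+O_d(q^m)$ under the second. So $\theta$ is nonzero and has norm $O_d(q^{-m})$. This is impossible for large $q$, which proves the claim.

Now take positive integers $e,i,j,l$ such that
\begin{equation}\label{eq:quad}
i\le j\le l,\qquad i+j+l\text{ is even},\qquad e+i+j+l\le m.
\end{equation}
Apply Lemma~\ref{lem:identity} with $X=\alpha$ and $(w,x,y,z)=(q^e,q^i,q^j,q^l)$. The eight factors on the left are units. So are $\alpha$ and $\alpha^2-w^2xyz=(\alpha-q^c)(\alpha+q^c)$, where $c=e+(i+j+l)/2\le m$. Dividing by these last two units shows that
\[
q^e(q^i-1)(q^j-1)(q^l-1)\in\NK.
\]

The polynomial $Y^e(Y^i-1)(Y^j-1)(Y^l-1)$ determines $(e,i,j,l)$: its order at $0$ is $e$, the largest order of a root of unity among its zeros is $l$, and we find $j$ and $i$ in the same way after dividing by $Y^l-1$. For large $q$, distinct quadruples therefore give distinct elements of $\NK$. The number of quadruples satisfying \eqref{eq:quad} is
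\[
\frac{m^4}{4!\cdot3!\cdot2}+O(m^3)=\frac{d^4}{4608}+O(d^3).
\]
This completes the proof.
\qed

\section{Further problems}\label{sec:problems}

A wide gap remains between Theorems~\ref{thm:upper} and~\ref{thm:lower}. We end with three questions about it.

\begin{itemize}
\item Is $\log n_d=o(d)$? By Proposition~\ref{prop:heights}, it would be enough to replace the right-hand side of \eqref{eq:window} by $e^{o(d)}$ for all $H\ge H_0(d)$, for some function $H_0(d)=o(d)$.

\item Is $n_d$ bounded by a power of $d$? If so, is the exponent $4$ in Theorem~\ref{thm:lower} optimal?

\item Our proof uses only that $G$ is transitive on the embeddings of $K$. Can the base $4$ be lowered substantially when $K/\Q$ is Galois, or abelian?
\end{itemize}

\end{document}
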